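\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\bdel}{\boldsymbol\delta}
\newcommand{\Nwm}{\mathfrak N_{w,\cM}(Q,\bdel)}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Rational Points Near Manifolds via Lattice Heights]
{Rational Points in Non-Isotropic Neighborhoods of Manifolds via Lattice Heights}
\author{Claude}
\date{Autonomous unpublished manuscript}

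\begin{abstract}
We give a short proof of Srivastava's upper bound for the number of rational points in a $\delta_1\times\dots\times\delta_R$ neighborhood of a manifold of dimension $n$ and codimension $R$ satisfying the Schindler--Yamagishi curvature condition. The proof uses no Fourier analysis. It combines one sublevel set estimate for quadratic polynomials with the lattice height of Eskin, Margulis and Mozes. It needs only three derivatives, and it removes all logarithmic and subpolynomial factors unless $(n,R)=(2,1)$. For $R\le2$ the original inequality follows in full. For $R\ge3$ we prove it with some missing terms restored, and we show that without them it is false in every dimension that can occur, except possibly $(n,R)=(4,3)$.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to prove the main theorem of \cite{Sri} by elementary geometry of numbers, and to correct its statement in codimension three and higher.

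Let $n\ge2$ and $R\ge1$, let $f=(f_1,\dots,f_R):\R^n\to\R^R$ be of class $C^3$, and consider
\begin{equation}\label{eq manifold}
\cM:=\{(x,f(x)):x\in\overline{B_{\varepsilon_0}(x_0)}\},
\end{equation}
where $B_\varepsilon(x)$ is the open cube with center $x$ and side $2\varepsilon$. Fix a weight $w:\R^n\to[0,1]$ supported in $B_{\varepsilon_0}(x_0)$. For $Q\ge1$ and $\bdel=(\delta_1,\dots,\delta_R)\in(0,1/2)^R$, put
\[
\Nwm:=\sum_{\substack{a\in\Z^n,\ 1\le q\le Q\\ \|qf_r(a/q)\|\le\delta_r\ (1\le r\le R)}}w\Big(\frac aq\Big),
\qquad
\bdel^\times:=\prod_{r=1}^R\delta_r,\qquad \bdel_r^\times:=\frac{\bdel^\times}{\delta_r}.
\]
Here $\|\cdot\|$ is the distance to the nearest integer. The count is trivially $O(Q^{n+1})$. If $\cM$ is curved and the $\delta_r$ are not too small, one expects it to have order $\bdel^\times Q^{n+1}$.

Upper bounds of this kind were proved for planar curves by Huxley \cite{Hux} and by Vaughan and Velani \cite{VV}, and for hypersurfaces of non-vanishing Gaussian curvature by Huang \cite{Hua}. Schindler and Yamagishi \cite{SY} reached higher codimension under the following hypothesis, in which $H$ denotes the Hessian matrix.

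\smallskip
\noindent\textbf{Curvature Condition:}
\begin{equation}\label{eq CC}\tag{CC}
\det H_{t\cdot f}(x)\ne0\qquad\text{for all }t\in\R^R\setminus\{0\}\text{ and }x\in\overline{B_{2\varepsilon_0}(x_0)}.
\end{equation}

Srivastava improved their exponent and was the first to allow unequal widths. Set
\[
\theta:=\frac{n+2}{n+2R},\qquad
\theta_0:=\begin{cases}\theta,&R\le2,\\[2pt] \dfrac{n}{n+2(R-1)-4/n},&R\ge3,\end{cases}
\qquad \Theta:=n+1-R\theta_0,
\]
and note that $\theta_0\le\theta$. The Main Theorem of \cite{Sri} (Theorem 1.9; we refer throughout to the arXiv version) asserts that, for smooth $f$ and $w$ and small $\varepsilon_0$, condition \eqref{eq CC} implies
\begin{equation}\label{eq Sri}
\Nwm\ll\bdel^\times Q^{n+1}+\sum_{r=1}^R\bdel_r^\times Q^{n+1-\theta_0}\tilde\cE_n(Q)^{1/R}+Q^\Theta\cE_n(Q).
\end{equation}
For $n\ge3$, the factor $\tilde\cE_n(Q)$ is $(\log4Q)^c$, and $\cE_n(Q)$ is $(\log 4Q)^c$ if $R=1$ and $\exp(c(\log\log4Q)^2)$ if $R\ge2$. For $(n,R)=(2,1)$ both factors are $\exp(c\sqrt{\log4Q})$. For $(n,R)=(2,2)$ no value of $\cE_n$ is specified.

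\subsection{Main Results}
For a constant $c>0$, let
\begin{equation}\label{eq omega}
\omega_c(Q):=\begin{cases}\exp(c\sqrt{\log4Q}),&(n,R)=(2,1),\\ 1,&\text{otherwise.}\end{cases}
\end{equation}

\begin{theorem}[Main Theorem]\label{thm main}
Let $n\ge2$, and let $\cM$ be as in \eqref{eq manifold} and satisfy \eqref{eq CC}. There is $c>0$ such that for all $Q\ge1$ and $\bdel\in(0,1/2)^R$,
\begin{equation}\label{eq main}
\Nwm\ll Q^{n+1}\prod_{r=1}^R\big(\delta_r+Q^{-\theta}\omega_c(Q)\big).
\end{equation}
The constants depend only on $f$, $x_0$ and $\varepsilon_0$.
\end{theorem}

To compare the two estimates, expand $Q^{n+1}\prod_r(\delta_r+Q^{-\theta_0})$. Apart from $\cE_n$ and $\tilde\cE_n$, the right side of \eqref{eq Sri} consists of the terms that contain $Q^{-\theta_0}$ exactly $0$, $1$ or $R$ times.

\begin{corollary}\label{cor Sri}
Inequality \eqref{eq Sri} holds in the following cases, and it holds with $\cE_n=\tilde\cE_n=1$ unless $(n,R)=(2,1)$:
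\begin{enumerate}
\item[(i)] $R\le2$ and $\bdel$ is arbitrary;
\item[(ii)] $R\ge3$, and either at most one $\delta_r$ is less than $Q^{-\theta}$, or every $\delta_r$ is at most $Q^{-\theta_0}$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (i) the expansion has no other terms. In (ii) the right side of \eqref{eq main} is $O(\bdel^\times Q^{n+1}+\sum_r\bdel_r^\times Q^{n+1-\theta})$ in the first case and $O(Q^\Theta)$ in the second.
\end{proof}

This covers all isotropic neighborhoods. It also gives the bound for points on $\cM$ and the bound $O(\bdel^\times Q^{n+1})$ in \cite[Corollaries 1.8 and 1.10]{Sri}. The latter is the input for the Diophantine applications in that paper.

\subsection{Novelties and comparison with previous work}
The proof in \cite{Sri} develops the method of \cite{Hua,SY}. It passes back and forth between $\cM$ and a family of Legendre dual hypersurfaces. Each passage uses trigonometric majorants, Poisson summation and stationary phase, and the induction improves an exponent while carrying all $R$ widths. Hickman, Srivastava and Wright \cite[Theorem 3.1]{HSW} refined and streamlined this argument. They obtained the exponent $\theta$ for every $R$, in the form
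\[
\Nwm\ll_\nu\bdel^\times Q^{n+1}\big(1+(\min\nolimits_r\delta_r)^{-R}Q^{-R\theta+\nu}\big)\qquad(\nu>0).
\]
So the exponent in Theorem \ref{thm main} is not new. For $n\ge2$ the theorem implies their estimate, with $\nu=0$ unless $(n,R)=(2,1)$.

Our proof has no exponential sums, oscillatory integrals or dual hypersurfaces. We cover the cone over $\cM$ by tangent boxes of dimensions $Q\times(Q\delta)^{1/2}\times\dots\times(Q\delta)^{1/2}\times\delta\times\dots\times\delta$. These have volume $1$ exactly when $\delta=Q^{-\theta}$, and we show that they then contain $O(1)$ integer points on average. A wider box is a union of translates of a narrow one, so unequal widths require no further work. The method yields upper bounds only, and does not give the asymptotic formula \cite[Theorem 1.4]{Sri}.

The framework is borrowed. Lattices attached to tangent boxes were used by Beresnevich \cite{Ber} and by Beresnevich and Yang \cite{BY}. The height of a lattice, the weights in Lemma \ref{lem EMM}, and the idea of bounding a mean height by a contraction inequality are due to Eskin, Margulis and Mozes \cite[\S5]{EMM}. For quadric hypersurfaces, Propositions \ref{prop height} and \ref{prop contraction} below are close relatives of their estimates.

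Three recent papers are also related. In \cite[Appendix B]{Nek} the same height is followed through successive rescalings, to count lattice points near a graph that may have only one non-zero principal curvature. Streck \cite{Str} replaces Fourier analysis by lattice duality and obtains sharp bounds for planar and space curves. Smith \cite{Smi} approximates hypersurfaces by quadrics in a dynamical proof of lower bounds. What we believe to be new is the contraction estimate under \eqref{eq CC} in arbitrary codimension, with its reduction to a single sublevel set bound, and its use to prove \eqref{eq main}.

\subsection{Sharpness}
Let $\rho_{\rm RH}(m):=8i+2^j$, for $m$ an odd multiple of $2^{4i+j}$ with $0\le j\le3$, be the Radon--Hurwitz number. By a theorem of Adams, Lax and Phillips \cite{ALP}, an $R$-dimensional space of real symmetric $n\times n$ matrices with $R\geq 2$, whose non-zero elements are all invertible, exists if and only if $n$ is even and $R\le\rho_{\rm RH}(n/2)+1$. Hence the next statement covers every pair $(n,R)$ with $R\ge3$ for which \eqref{eq CC} is possible, other than $(4,3)$.

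\begin{proposition}\label{prop counter}
Let $n\ge8$ be even and $3\le R\le\rho_{\rm RH}(n/2)+1$. There are quadratic forms $f_1,\dots,f_R$ satisfying \eqref{eq CC} for which \eqref{eq Sri} is false, with $x_0=0$, any $\varepsilon_0>0$, and any weight $w$ equal to $1$ near $0$.
\end{proposition}

Thus Corollary \ref{cor Sri}(ii) cannot be extended to all $\bdel$, and \eqref{eq main} is a corrected form of \eqref{eq Sri}. The missing terms appear to be lost in \cite[\S5]{Sri}, where an exponential sum majorant of the counting function is treated as increasing in $\delta_1$.

One case remains in which we neither prove nor disprove \eqref{eq Sri} as printed: $(n,R)=(4,3)$, with $\bdel$ outside the ranges of Corollary \ref{cor Sri}(ii). There it would give the bound $Q^{23/7+o(1)}$ for the points on the codimension two graph of $(f_1,f_2)$. The codimension two results of \cite{Sri,HSW} and of this paper give only the exponent $7/2$.

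\subsection{Outline of the paper}
Section \ref{sec prelim} proves three standard lemmas. Section \ref{sec overview} deduces Theorem \ref{thm main} from a mean height bound, Proposition \ref{prop height}. Section \ref{sec height} derives that bound from the contraction estimate, Proposition \ref{prop contraction}, which is proved in Section \ref{sec contraction}. Section \ref{sec counter} proves Proposition \ref{prop counter} and is independent of the rest.

\subsection{Notation}
Throughout, $d:=n+R+1$ and $|\cdot|$ is the Euclidean norm. Vectors in $\R^d$ are written $(q,a,b)\in\R\times\R^n\times\R^R$. The inverse transpose of a matrix $g$ is $g^{-T}$. In Sections \ref{sec prelim}--\ref{sec contraction}, the constants in $\ll$, $\asymp$ and $O(\cdot)$, and the meaning of ``large'' and ``small'', depend only on $f$, $x_0$ and $\varepsilon_0$.

\section{Preliminaries}\label{sec prelim}

\subsection{Jacobians}
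For $g\in\mathrm{GL}_d(\R)$ and a $k$-dimensional subspace $L\subset\R^d$, let $J(g,L)$ be the factor by which $g$ multiplies $k$-dimensional volumes in $L$. If $c_k$ is the volume of the unit ball of $\R^k$, then
\begin{equation}\label{eq jacobian}
\vol_k\{v\in L:|gv|\le1\}=\frac{c_k}{J(g,L)},\qquad J(g,L)=|\det g|\,J(g^{-T},L^\perp).
\end{equation}
To see the second identity, compose $g$ with an orthogonal map so that $gL=L$. Then $g$ and $g^{-T}$ are block triangular with respect to $L\oplus L^\perp$.

\subsection{The Height of a Lattice}
Let $\cov(\Gamma)$ be the covolume of a discrete subgroup $\Gamma\subset\R^d$ in its real span, with $\cov(\{0\})=1$. Let $\Lambda\subset\R^d$ be a lattice of covolume $1$ and let $T>1$. The \emph{height} of $\Lambda$ and its weighted version are
\[
\alpha(\Lambda):=\max_\Gamma\frac1{\cov(\Gamma)},\qquad
F_T(\Lambda):=\max_\Gamma\frac{T^{-dk(d-k)}}{\cov(\Gamma)}\quad(k=\rank\Gamma),
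\]
where $\Gamma$ runs over the subgroups of $\Lambda$. Both maxima are attained on \emph{primitive} subgroups, that is, intersections of $\Lambda$ with subspaces. Clearly $F_T\le\alpha\le T^{d^3}F_T$.

\begin{lemma}\label{lem count}
A ball of radius $\rho\ge1$, with any center, contains $O(\rho^d+\rho^{d-1}\alpha(\Lambda))$ points of $\Lambda$.
\end{lemma}

\begin{proof}
The differences of these points generate a subgroup $\Gamma$, of rank $k$ say. The parallelepiped spanned by $k$ independent differences has diameter $O(\rho)$ and contains a fundamental domain of $\Gamma$. The translates of this domain by our points are disjoint and lie in a $k$-dimensional ball of radius $O(\rho)$. So there are $O(\rho^k/\cov(\Gamma))$ points. Finally, $\cov(\Gamma)\ge1$ if $k=d$.
\end{proof}

The next lemma is a form of the argument in \cite[\S5]{EMM}.

\begin{lemma}\label{lem EMM}
Given $\Lambda$, there are subspaces $L_1,\dots,L_{d-1}$ with $\dim L_k=k$ such that
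\[
F_T(g\Lambda)\le1+F_T(\Lambda)\sum_{k=1}^{d-1}\frac1{J(g,L_k)}
\]
for all $g\in\mathrm{SL}_d(\R)$ with $\|g\|_{\rm op},\|g^{-1}\|_{\rm op}\le T$.
\end{lemma}

\begin{proof}
Primitive subgroups $\Gamma,\Gamma'$ of a lattice satisfy \cite[Lemma 5.6]{EMM}
\begin{equation}\label{eq submod}
\cov(\Gamma\cap\Gamma')\cov(\Gamma+\Gamma')\le\cov(\Gamma)\cov(\Gamma').
\end{equation}
Indeed, after projection to the orthogonal complement of $\Gamma\cap\Gamma'$, this is Hadamard's inequality $|\xi\wedge\xi'|\le|\xi||\xi'|$ for decomposable multivectors.

Let $\Gamma_k\subset\Lambda$ have least covolume among the subgroups of rank $k$, and let $L_k$ be its span. Suppose that $F_T(g\Lambda)$ is attained at $g\Gamma$, where $\Gamma$ is primitive of rank $k$. If $k=0$ or $k=d$, then $F_T(g\Lambda)=1$. If $0<k<d$ and $\Gamma=\Gamma_k$, then $F_T(g\Lambda)\le F_T(\Lambda)/J(g,L_k)$.

Otherwise $\Gamma\cap\Gamma_k$ and $\Gamma+\Gamma_k$ have ranks $k-j$ and $k+j$ for some $j\ge1$. We have
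\[
\cov(g\Gamma_k)\le T^k\cov(\Gamma)\le T^{2k}\cov(g\Gamma)
\]
and $(k-j)(d-k+j)+(k+j)(d-k-j)=2k(d-k)-2j^2$. Testing $F_T(g\Lambda)$ on the intersection and the sum, and using \eqref{eq submod}, we get
\[
F_T(g\Lambda)^2\ge\frac{T^{2dj^2-2dk(d-k)}}{\cov(g\Gamma)\cov(g\Gamma_k)}\ge T^{2d-2k}F_T(g\Lambda)^2,
\]
which is impossible.
\end{proof}

\subsection{The Size of the Codimension}
We need only a weak form of the bound in \cite{ALP}, and we include a proof.

\begin{lemma}\label{lem codim}
Condition \eqref{eq CC} implies $R\le n/2+1$.
\end{lemma}

\begin{proof}
Assume $R\ge2$. Write $H_t=H_{t\cdot f}(x_0)$, and let $H=\pm H_{e_1}$, with the sign chosen so that $H$ has $m\le n/2$ negative eigenvalues. Fix $z$ with $z\cdot Hz>0$. For unit vectors $t\perp e_1$, the matrix $M_t=H^{-1}H_t$ has no real eigenvalue, by \eqref{eq CC}. Let $K_t=\phi(M_t)$, where $\phi=i$ on the upper half-plane and $\phi=-i$ on the lower. Then $K_t$ is continuous and odd in $t$, and $K_t^2=-I$. It is a real polynomial in $M_t$, so $HK_t$ is symmetric and $K_tz\cdot HK_tz=-z\cdot Hz<0$. Projecting $K_tz$ to the negative eigenspace of $H$ gives a continuous odd map $S^{R-2}\to\R^m\setminus\{0\}$. By the Borsuk--Ulam theorem, such a map exists only if $R-1\le m$.
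\end{proof}

\section{Overview of the Proof of Theorem \ref{thm main}}\label{sec overview}

Put $\kappa:=(R-1)/d$. Then
\begin{equation}\label{eq kappa}
\theta=\frac{1-\kappa}{1+\kappa},\qquad 0\le\kappa<\frac13,
\end{equation}
the last inequality by Lemma \ref{lem codim}. For $x\in\R^n$ and $\mu\ge1$, define elements of $\mathrm{SL}_d(\R)$ by
\[
u_x^f(q,a,b):=\big(q,\ a-qx,\ b-qf(x)-f'(x)(a-qx)\big),\qquad
g_\mu:=\mu^{-\kappa}\diag(\mu^{-1},I_n,\mu I_R).
\]
The map $u^f_x$ gives coordinates adapted to the tangent space of $\cM$ at $x$. Let
\[
\Lambda_\mu(x):=g_\mu u_x^f\Z^d,\qquad U_\mu:=B_{\varepsilon_0+2/\mu}(x_0).
\]
Theorem \ref{thm main} follows from a mean value estimate in which $\bdel$ does not appear.

\begin{proposition}\label{prop height}
There is $c>0$ such that, for all large $\mu$,
\[
\int_{U_\mu}\alpha(\Lambda_\mu(x))\,dx\ll\omega_c(\mu).
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm main}, assuming Proposition \ref{prop height}]
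We may assume that $Q$ is large. Let $\rho:=\omega_c(Q)$, so that $\rho=1$ unless $(n,R)=(2,1)$. Define $\mu$ and $\Delta$ by
\[
Q=\rho\mu^{1+\kappa},\qquad \Delta:=Q\mu^{-2}=\rho^{1+\theta}Q^{-\theta}.
\]
Then $\mu$ is large, $\mu\le Q$, and $g_\mu=\rho\diag(Q^{-1},\mu Q^{-1}I_n,\Delta^{-1}I_R)$. Taking determinants gives $\rho^d\mu^n=Q^{n+1}\Delta^R$.

For each pair $(q,a)$ contributing to $\Nwm$, choose $b\in\Z^R$ with $|b_r-qf_r(a/q)|\le\delta_r$ for all $r$. For every $x\in B_{1/\mu}(a/q)\subset U_\mu$, Taylor's theorem gives
\[
|a-qx|\ll Q/\mu,\qquad |b_r-qf_r(x)-f_r'(x)(a-qx)|\ll\delta_r+\Delta.
\]
So for these $x$ the point $g_\mu u_x^f(q,a,b)$ lies in a fixed box $\mathcal B$, whose first $n+1$ sides are $O(\rho)$ and whose remaining sides are $O(\rho(1+\delta_r/\Delta))$. Cover $\mathcal B$ by $O(\prod_r(1+\delta_r/\Delta))$ balls of radius $\rho$. By Lemma \ref{lem count},
\[
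\mu^{-n}\,\Nwm\le\int_{U_\mu}\#(\Lambda_\mu(x)\cap\mathcal B)\,dx
\ll\rho^d\prod_{r=1}^R\Big(1+\frac{\delta_r}\Delta\Big)\int_{U_\mu}\Big(1+\frac{\alpha(\Lambda_\mu(x))}\rho\Big)dx.
\]
The last integral is $O(1)$ by Proposition \ref{prop height}. Hence $\Nwm\ll Q^{n+1}\prod_r(\delta_r+\Delta)$, which is \eqref{eq main} with $2c$ in place of $c$.
\end{proof}

Proposition \ref{prop height} rests on the following statement about quadratic forms and real subspaces. Let $P_y(x):=\frac12f''(y)[x,x]$ be the quadratic part of $f$ at $y$.

\begin{proposition}\label{prop contraction}
There is $\eta\ge0$, with $\eta>0$ unless $(n,R)=(2,1)$, such that
\begin{equation}\label{eq contraction}
\int_{[0,1]^n}\frac{dx}{J(g_\lambda u_x^{P_y},L)}\ll\lambda^{-\eta}
\end{equation}
for all $\lambda\ge2$, all $y\in\overline{B_{2\varepsilon_0}(x_0)}$ and all subspaces $L\subset\R^d$ with $0<\dim L<d$.
\end{proposition}

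\section{Proof of Proposition \ref{prop height} using Proposition \ref{prop contraction}}\label{sec height}

Let $\lambda$ be large and $\mu\ge\lambda^2$, so that $U_\mu\subset B_{2\varepsilon_0}(x_0)$. Let $y\in U_\mu$ and $x\in[0,1]^n$. Put
\[
h(z):=f(y+z)-f(y)-f'(y)z,\qquad h_\mu(z):=\mu^2h(z/\mu).
\]
Substitution in the definitions gives $u^f_{y+z}=u^h_zu^f_y$ and $g_\mu u^h_{x/\mu}=u_x^{h_\mu}g_\mu$. Therefore
\[
\Lambda_{\lambda\mu}(y+x/\mu)=g_\lambda u_x^{h_\mu}\Lambda_\mu(y)=E\,g_\lambda u_x^{P_y}\Lambda_\mu(y),
\]
where, with $e:=h_\mu-P_y$,
\[
E(q,a,b):=\big(q,\ a,\ b-\lambda^2qe(x)-\lambda e'(x)a\big).
\]
Taylor's theorem gives $|e(x)|+|e'(x)|\ll\mu^{-1}\le\lambda^{-2}$, so $E$ and $E^{-1}$ have norm $O(1)$. In particular $E$ changes Jacobians by a bounded factor. Also $Eg_\lambda u_x^{P_y}$ and its inverse have norm $O(\lambda^2)$, which is at most $T:=\lambda^3$.

Apply Lemma \ref{lem EMM} to $\Lambda_\mu(y)$. The subspaces $L_k$ do not depend on $x$, so Proposition \ref{prop contraction} gives
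\[
\int_{[0,1]^n}F_T\big(\Lambda_{\lambda\mu}(y+x/\mu)\big)\,dx\ll1+\lambda^{-\eta}F_T(\Lambda_\mu(y)).
\]
Now integrate over $y\in U_\mu$, noting that $U_{\lambda\mu}\subset U_\mu+x/\mu$ for each $x$. Writing $\cI(\mu):=\int_{U_\mu}F_T(\Lambda_\mu(y))\,dy$, we obtain
\begin{equation}\label{eq recursion}
\cI(\lambda\mu)\le C+C\lambda^{-\eta}\,\cI(\mu)\qquad(\mu\ge\lambda^2),
\end{equation}
with $C\ge1$ independent of $\lambda$ and $\mu$.

Every subgroup of $\Z^d$ has covolume at least $1$, so trivially $\alpha(\Lambda_\mu(y))\ll\mu^{2d}$. Thus $\cI(\mu)\ll\lambda^{6d}$ for $\mu\in[\lambda^2,\lambda^3]$. Any larger $\mu$ is reached from this interval by at most $\log\mu/\log\lambda$ applications of \eqref{eq recursion}.

If $\eta>0$, fix $\lambda$ with $C\lambda^{-\eta}\le1/2$. Then $\cI(\mu)\ll1$. If $\eta=0$, we get $\cI(\mu)\ll\lambda^{6d}(2C)^{\log\mu/\log\lambda}$, and for a given large $\mu$ we choose $\lambda=\exp(\sqrt{\log\mu})$. Since $\alpha\le\lambda^{3d^3}F_T$, the proposition follows in both cases. \qed

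\section{Proof of Proposition \ref{prop contraction}}\label{sec contraction}

Write $P=P_y$, and let $H_t$ be the Hessian of $t\cdot P$. By \eqref{eq CC} and compactness, uniformly in $y$,
\begin{equation}\label{eq bilinear}
|H_tz|\asymp|t|\,|z|\qquad(t\in\R^R,\ z\in\R^n).
\end{equation}
Let $A_x:=\lambda^\kappa g_\lambda u_x^P$. Explicitly,
\begin{align*}
A_x(q,a,b)&=\big(q/\lambda,\ a-qx,\ \lambda(b-P'(x)a+qP(x))\big),\\
A_x^{-T}(m,p,t)&=\big(\lambda(m+p\cdot x+t\cdot P(x)),\ p+H_tx,\ t/\lambda\big).
\end{align*}
We first estimate how often a single vector is made short. Put $\gamma:=n/(n+1)\ge2/3$.

\begin{lemma}\label{lem sublevel}
Let $v\in\R^d$ and $s:=|v|>0$. The set $S(v):=\{x\in[0,1]^n:|A_xv|\le1\}$ is empty unless $s\ll\lambda$, and
\[
\meas S(v)\ll\big(\lambda\max(s,s^n)\big)^{-\gamma}.
\]
The same holds with $A_x^{-T}$ in place of $A_x$.
\end{lemma}

\begin{proof}
The first assertion holds because $A_x$ and $A_x^{-1}$ have norm $O(\lambda)$. The second is trivial unless $S:=S(v)$ is non-empty and $\lambda s$ is large, so we assume both. Let
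\[
G(x):=m+p\cdot x+t\cdot P(x),\qquad \nabla G(x)=p+H_tx,
\]
where $(m,p,t):=v$ in the case of $A_x^{-T}$, and $(m,p,t):=(b_1,-H_{e_1}a,qe_1)$ in the case of $A_x$ and $v=(q,a,b)$. In either case the formulas above show that
\[
|G|\le1/\lambda\quad\text{and}\quad|\nabla G|\ll1\qquad\text{on }S,
\]
and that $s\ll1/\lambda+|p|+|t|$. As $\lambda s$ is large, it follows that $|p|+|t|\asymp s$.

For $\sigma>0$, the set $Z_\sigma:=\{x\in[0,1]^n:|\nabla G(x)|\le\sigma s\}$ has diameter $O(\sigma)$. To check this we may suppose that $\sigma$ is small and $Z_\sigma\ne\emptyset$. Then $|p|\le\sigma s+O(|t|)$, which forces $|t|\asymp s$. Since $|H_t(x-x')|\le2\sigma s$ for $x,x'\in Z_\sigma$, the claim follows from \eqref{eq bilinear}.

Taking $\sigma\asymp1/s$, we see that $S$ lies in a cube of side $O(\min(1,1/s))$. On a line parallel to the $i$th axis, $G$ has at most two intervals of monotonicity. So the integral of $|\partial_iG|$ over the part of the line where $|G|\le1/\lambda$ is at most $4/\lambda$. Hence $\int_S|\nabla G|\ll\lambda^{-1}\min(1,s^{1-n})$, and for every $\sigma>0$,
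\[
\meas S\le\meas Z_\sigma+\frac1{\sigma s}\int_S|\nabla G|\ll\sigma^n+\frac1{\sigma\lambda\max(s,s^n)}.
\]
Choose $\sigma$ to make the two terms equal.
\end{proof}

Let $W$ be a subspace of dimension $l\ge1$. By \eqref{eq jacobian}, Fubini's theorem and Lemma \ref{lem sublevel},
\begin{equation}\label{eq fubini}
\int_{[0,1]^n}\frac{c_l\,dx}{J(A_x,W)}=\int_W\meas S(v)\,dv
\ll\lambda^{-\gamma}\int_0^{O(\lambda)}\frac{s^{l-1}\,ds}{\max(s,s^n)^\gamma}\ll\lambda^{-\gamma}+\lambda^{l-n}.
\end{equation}
Here we used $\gamma+n\gamma=n$. No logarithm occurs, because $n\gamma$ is not an integer. The same bound holds for $A_x^{-T}$. Now let $k=\dim L$, and recall that $\kappa<1/3$.

\subsubsection*{The case $k\ge3$}
By \eqref{eq jacobian}, $J(g_\lambda u_x^P,L)=\lambda^{(d-k)\kappa}J(A_x^{-T},L^\perp)$. Applying \eqref{eq fubini} to $W=L^\perp$ bounds the integral in \eqref{eq contraction} by a constant times
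\[
\lambda^{-(d-k)\kappa}\big(\lambda^{-\gamma}+\lambda^{d-k-n}\big)\le\lambda^{-\gamma}+\lambda^{2-k(1-\kappa)}.
\]
Both exponents are negative.

\subsubsection*{The case $k\le2$}
We have $J(g_\lambda u_x^P,L)=\lambda^{-k\kappa}J(A_x,L)$. Applying \eqref{eq fubini} to $W=L$ bounds the integral by a constant times
\begin{equation}\label{eq small k}
\lambda^{k\kappa}\big(\lambda^{-\gamma}+\lambda^{k-n}\big).
\end{equation}
Since $k\kappa<2/3\le\gamma$, both exponents are negative unless $k=n=2$. In that case $R\le2$ by Lemma \ref{lem codim}. If $R=1$, then $\kappa=0$ and \eqref{eq small k} is $O(1)$, as required.

\subsubsection*{The case $k=n=R=2$}
This last step is needed only for the pair $(2,2)$, for which \cite{Sri} specifies no factor $\cE_n$. Let $X:=\{v\in L:S(v)\ne\emptyset\}$. It suffices to prove
\begin{equation}\label{eq thin}
\vol_2\{v\in X:|v|\le s\}\ll s\qquad(s\ge1).
\end{equation}
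Indeed, $n\gamma=4/3>1$, so summing over dyadic ranges of $|v|$ then gives $\int_L\meas S(v)\,dv\ll\lambda^{-\gamma}$. This removes the second term from \eqref{eq small k}.

The quadratic map $\Phi(q,a,b):=qb-P(a)$ satisfies $\Phi\circ A_x=\Phi$. Thus $|\Phi(v)|\ll1$ for $v=(q,a,b)\in X$, and the formula for $A_x$ also gives $|v|\ll1+|q|$. If $X$ lies in a ball of radius $O(1)$, then \eqref{eq thin} is trivial. Otherwise $L$ contains a unit vector $v=(q,a,b)$ with $|q|\gg1$. It also contains a unit vector $v'=(0,a',b')$, and
\begin{equation}\label{eq polar}
\Phi(v')=-P(a'),\qquad \Phi(v+v')-\Phi(v)-\Phi(v')=qb'-P'(a)a'.
\end{equation}
If $a'\ne0$, then \eqref{eq bilinear} and $n=R$ give $t$ with $|t|\asymp1$ and $H_ta'=a'$. Then $2t\cdot P(a')=|a'|^2$, so $|P(a')|\gg|a'|^2$. Hence the first quantity in \eqref{eq polar} has size $\gg1$ unless $|a'|$ is small, and in that case the second does.

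Consequently some component of $\Phi|_L$ is a quadratic form with an eigenvalue of modulus $\gg1$. On each line parallel to the corresponding eigenvector, this form is $O(1)$ only on a set of length $O(1)$. This proves \eqref{eq thin}, and completes the proofs of Proposition \ref{prop contraction} and Theorem \ref{thm main}. \qed

\section{Proof of Proposition \ref{prop counter}}\label{sec counter}

Let $m=n/2$. Since $R-1\le\rho_{\rm RH}(m)$, Radon's theorem \cite{Rad} provides real $m\times m$ matrices $M_1,\dots,M_{R-1}$ such that $\sum_{r<R}t_rM_r$ is orthogonal whenever $\sum_{r<R}t_r^2=1$. For $R=3$ one can take multiplication by $1$ and by $i$ on $\mathbb C^{m/2}$. For $(y,z)\in\R^m\times\R^m$, put
\[
f_r(y,z):=y\cdot M_rz\quad(r<R),\qquad f_R(y,z):=|y|^2-|z|^2.
\]
The square of $H_{t\cdot f}$ is $(\sum_{r<R}t_r^2+4t_R^2)I_n$, so \eqref{eq CC} holds. This condition is stable under small changes of the $M_r$ and under scaling. We may therefore replace the $M_r$ by integer matrices.

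Let $w=1$ on $[-\varepsilon,\varepsilon]^n$, let $Q$ be large, and take
\[
\delta_1=\delta_2=Q^{-n-1},\qquad \delta_3=\dots=\delta_R=\frac12-\frac1{2Q}.
\]
Fix an odd $q\le Q$ and one of the $\gg q^m$ integer vectors $y\in[0,\varepsilon q]^m$. The map
\[
z\mapsto\big(f_1(y,z),f_2(y,z)\big)\bmod q
\]
is additive and takes at most $q^2$ values. So it is constant on a set of $\gg q^{m-2}$ integer points of $[0,\varepsilon q]^m$. Taking differences, it vanishes at $\gg q^{m-2}$ integer points $z\in[-\varepsilon q,\varepsilon q]^m$.

For each resulting $a=(y,z)$ we have $w(a/q)=1$. The number $qf_r(a/q)=f_r(a)/q$ is an integer for $r=1,2$. For $r\ge3$ it lies within $\delta_r$ of an integer, because $q$ is odd. Summing over $y$ and $q$ gives
\[
\Nwm\gg Q^{n-1}.
\]

On the other hand, $\bdel^\times$ and every $\bdel_r^\times$ are at most $Q^{-n-1}$, so the right side of \eqref{eq Sri} is $Q^{\Theta+o(1)}$. The inequality $\Theta<n-1$ is equivalent to $(R-2)(n-4)>4-8/n$, which holds for $R\ge3$ and $n\ge8$. For example, $(n,R)=(8,3)$ gives $\Theta=159/23<7$. \qed

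\end{document}
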